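\documentclass[11pt]{article}
\usepackage[margin=.9in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{dfn}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\bR}{\mathbb R}\newcommand{\bC}{\mathbb C}\newcommand{\bE}{\mathbb E}
\newcommand{\bP}{\mathbb P}\newcommand{\bH}{\mathbb H}\newcommand{\bD}{\mathbb D}
\newcommand{\cG}{\mathcal G}\newcommand{\cT}{\mathcal T}\newcommand{\cR}{\mathcal R}
\newcommand{\cE}{\mathcal E}\newcommand{\cM}{\mathcal M}\newcommand{\fB}{\mathfrak B}
\newcommand{\fh}{\mathfrak h}\newcommand{\bd}{\mathbf d}\newcommand{\ri}{\mathrm i}
\newcommand{\rd}{\mathrm d}\newcommand{\eps}{\epsilon}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\renewcommand{\Im}{\operatorname{Im}}\renewcommand{\Re}{\operatorname{Re}}
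\DeclareMathOperator{\distr}{distr}\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Var}{Var}\DeclareMathOperator{\Cov}{Cov}

\title{Every State on a Random Regular Graph Evolves into a Gaussian Wave}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We prove a dynamical form of Berry's random wave conjecture for random regular graphs of fixed degree $d\ge3$. With high probability, every solution of the Schr\"odinger equation, whatever its initial state, is locally Gaussian at most times in every long time interval. The required length does not depend on the size of the graph. For bulk states in any configuration model of finite cone type and minimum degree three, the exceptional times in an interval of length $T$ have measure $O(\sqrt{T\log T})$.

We also determine which spectral measures force a typical process to be Gaussian: exactly the singular ones. The case of one atom is due to Backhausz and Szegedy and to Dembo and McKenzie. The proofs turn the star--edge entropy inequality into an estimate for posterior means whose constants do not depend on the number of energies involved.
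\end{abstract}

\section{Introduction}

Berry \cite{Berry} predicted that an eigenfunction of a chaotic system, seen near a random point, looks like a Gaussian superposition of waves. Random graphs of bounded degree are among the few systems where this has been proved. The known results concern a bounded number of energies at a time. We show that the Gaussian law governs the whole quantum dynamics, for initial states with an arbitrary distribution of energy.

We work in the model of Dembo and McKenzie \cite{DM}. Fix a finite set of \emph{types}, an irreducible matrix $\bd$ of nonnegative integers indexed by types, and a probability vector $q$ with $q_\sigma\bd_{\sigma\sigma'}=q_{\sigma'}\bd_{\sigma'\sigma}$. \emph{We assume that every row sum of $\bd$ is at least $3$.} Let $\cG(N,\bd)$ be the uniformly random simple graph with $q_\sigma N$ vertices of type $\sigma$, each having $\bd_{\sigma\sigma'}$ neighbors of type $\sigma'$. Here $N\to\infty$ along sizes for which such graphs exist. The model includes random lifts and random biregular graphs. With one type, the \emph{regular case}, it is the random $d$-regular graph, and we put $E_d=2\sqrt{d-1}$.

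The universal cover $\cT$ is a tree of finite cone type. We write $A$ for the adjacency operator of the graph or of the tree, and $B_k(o)$ for the ball of radius $k$ about $o$ in $\cT$. In the expectation $\bE_o$, the type of the root $o$ is random with law $q$.

\begin{dfn}
A \emph{process} is a random labeling of the vertices of $\cT$ whose law is invariant under type-preserving automorphisms. For a labeling $f$ of a graph in $\cG(N,\bd)$, the process $\distr^*(f)$ is the pullback of $f$ under a uniformly random type-preserving covering map from $\cT$. For a real or complex process $X$, put
\[
\Xi_k(X)=\max_{o}\ \inf_{g}\ \bE\min\{1,|X_{B_k(o)}-g|\}.
\]
The infimum is over all Gaussian vectors $g$, possibly degenerate, and all couplings. We identify $\bC$ with $\bR^2$ and abbreviate $\Xi_k(f)=\Xi_k(\distr^*(f))$.
\end{dfn}

Thus $\Xi_k$ measures the distance from the Gaussian laws in the weak topology. For $z=\lambda+\ri\eta$ with $\eta>0$, let $G(z)=(A-z)^{-1}$ be the Green's function of $\cT$ and let $m(z)=\bE_oG_{oo}(z)=\int(x-z)^{-1}\rho(\rd x)$. For $v\sim w$, let $\zeta_{vw}(z)$ be the diagonal entry at $w$ of the Green's function of $\cT$ with $v$ removed.

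\begin{dfn}
The \emph{bulk} $\fB$ is the largest open subset of $\bR$ to which all $\zeta_{vw}$ extend continuously with $\Im\zeta_{vw}>0$. Put $\fB^*=[-E_d,E_d]$ in the regular case and $\fB^*=\fB$ otherwise. The \emph{Gaussian wave} at $z$ is the centered real Gaussian process with covariance
\[
K^z=\frac{\Im G(z)}{\Im m(z)}=\frac{\eta}{\Im m(z)}\,|A-z|^{-2}.
\]
For $\lambda\in\fB^*$ we put $K^\lambda=\lim_{\eta\downarrow0}K^{\lambda+\ri\eta}$.
\end{dfn}

The bulk is the spectrum of $\cT$ with finitely many points removed \cite[Proposition 4.2]{AS}. In the regular case it is $(-E_d,E_d)$, and the waves are those of Elon \cite{Elon}.

Backhausz and Szegedy \cite{BS19} proved that every nontrivial almost eigenvector of a random regular graph is locally close to a Gaussian wave with some variance in $[0,1]$. For exact eigenvectors the variance is one. This was shown at the edge by He, Huang and Yau \cite{HHY} and in the bulk by He, Huang and Wang \cite{HHW}, who also control mixed fourth moments of any four bulk eigenvectors. Dembo and McKenzie \cite{DM} extended the characterization of the Gaussian wave in \cite{BS19} to trees of finite cone type.

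Our first result needs no assumption on the vector.

\begin{thm}\label{thm:all}
For every $d\ge3$, $k\ge1$ and $\eps>0$ there is $T_0$ such that, with probability $1-o_N(1)$, the random $d$-regular graph has the following property. For every unit vector $\psi\in\bC^N$ and every bounded interval $I\subset\bR$ of length at least $T_0$,
\[
\bigl|\{t\in I:\ \Xi_k(\sqrt N\,e^{\ri tA}\psi)>\eps\}\bigr|\le\eps|I|.
\]
\end{thm}

The state may be chosen after seeing the graph, for instance as the sign vector of a maximum cut. The interval may begin at any time, however large compared to $N$. If $\psi$ is an eigenvector, then $\Xi_k$ does not depend on $t$, and we recover the Gaussianity of eigenvectors.

Exceptional times cannot be avoided, since any vector can be prescribed as the state at a given time. As in \cite{BS19}, the Gaussian law may carry less than the full $\ell_2$ mass. This also cannot be avoided, since a state started at one vertex has local limit zero at all bounded times.

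In the bulk we obtain a rate, in every model.

\begin{thm}\label{thm:rate}
Let $J\subset\fB$ be compact, $k\ge1$ and $\eps>0$. There is $C$ such that, for every $T\ge2$, the graph $\cG(N,\bd)$ has the following property with probability $1-e^{-\Omega(N)}$. For every unit vector $\psi$ in the range of $\mathbf 1_J(A)$ and every interval $I$ of length $T$,
\[
\bigl|\{t\in I:\ \Xi_k(\sqrt N\,e^{\ri tA}\psi)>\eps\}\bigr|\le C\sqrt{T\log T}.
\]
\end{thm}

If the energies lie in a set of small measure, there are no exceptional times, however widely the set is scattered.

\begin{thm}\label{thm:sets}
Let $J\subset\fB^*$ be compact and $k\ge1$. There is $C$ such that the following holds for every finite union $S\subset J$ of intervals of positive length. With probability $1-e^{-\Omega(N)}$, every unit vector $\psi$ in the range of $\mathbf 1_S(A)$ satisfies $\Xi_k(\sqrt N\psi)\le C|S|^{1/18}$. If $J\subset\fB$, the exponent can be taken to be $1/6$.
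\end{thm}

The constant $C$ does not depend on the number of intervals. We do not claim that the exponents are optimal.

The closest dynamical results that we know concern negatively curved manifolds. There Ingremeau and Rivera \cite{IR} proved that generic Lagrangian states evolve into Gaussian fields, and Ingremeau and Vogel \cite{IV} treated Lagrangian states under randomly perturbed dynamics. Both works use the explicit form of the initial state.

\subsection{Key estimate for typical processes}

Following \cite{BS18,BS19,DM}, we study the possible limits of labelings of the random graph.

\begin{dfn}
A process is \emph{typical} if every weak neighborhood $\mathcal U$ of its law satisfies
\[
\limsup_{N\to\infty}\tfrac1N\log\bP\bigl(\cG(N,\bd)\text{ has a labeling }f\text{ with }\distr^*(f)\in\mathcal U\bigr)=0.
\]
\end{dfn}

This class contains the typical processes of those papers, and in particular all weak limits of factors of i.i.d. The \emph{spectral measure} $\mu_X$ of a real process of finite variance is defined by $\int\lambda^p\,\rd\mu_X=\bE_o[X_o(A^pX)_o]$ for $p\ge0$. For a finite measure $\mu$ on $\fB^*$, put $K^\mu=\int K^\lambda\mu(\rd\lambda)$. A centered process with covariance $K^\mu$ has spectral measure $\mu$.

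\begin{thm}\label{thm:singular}
A typical real process of finite variance whose spectral measure is carried by a Lebesgue null subset of $\fB^*$ is Gaussian. For a finite measure $\mu$ on $\fB^*$, the centered Gaussian process with covariance $K^\mu$ is typical. It is the only centered typical process with this covariance if and only if $\mu$ is singular with respect to Lebesgue measure.
\end{thm}

The case $\mu=\delta_\lambda$ is the main theorem of \cite{DM}, except that \cite{DM} also allows vertices of degree two. Theorem~\ref{thm:singular} complements the theorem of Backhausz and Vir\'ag \cite{BV} that, on the regular tree, the spectral measures of centered factors of i.i.d.\ are the measures absolutely continuous with respect to $\rho$. It can also be compared to the theorem of Foia\c{s} and Str\u{a}til\u{a} \cite{FS} on $\mathbb Z$, where Gaussianity follows from a much stronger arithmetic condition on the spectrum.

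All four theorems follow from one estimate for many almost eigenvectors at once. Fix a compact $J\subset\fB^*$ and $k\ge1$. Let $X=(X^1,\dots,X^L)$ be a typical $\bR^L$-valued process with finite second moments. Let $z_j=\lambda_j+\ri\eta_j$ with $\lambda_j\in J$ and $0<\eta_j\le1$. Put $y_j=\Im m(z_j)$, $y_*=\min_jy_j$, and
\begin{equation}\label{eq:delta}
\delta=\frac1{y_*^2}\sum_{j=1}^L\frac{y_j}{\eta_j}\,\bE_o\bigl|((A-z_j)X^j)_o\bigr|^2,\qquad n=2+\bE_o|X_o|^2 .
\end{equation}
For $u\in\bC^L$ write $u\cdot X=\sum_ju_jX^j$. Call $u$ \emph{normalized} if $\bE_o|u\cdot X_o|^2\le1$.

\begin{thm}\label{thm:key}
There is $C$, depending only on $\bd,J,k$, with the following properties.
\begin{enumerate}
\item[(a)] Every normalized $u$ satisfies $\Xi_k(u\cdot X)\le C(1+|u|)\delta^{1/6}$.
\item[(b)] Let $\eps,s_0\in(0,\frac12]$ and suppose $\delta\le1/s_0$. There is a real positive semidefinite $L\times L$ matrix $\cR$ with $\|\cR\|\le C/s_0$ and $\tr\cR\le C'\sqrt{n\log n}$ such that every normalized $u$ satisfies
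\[
\Xi_k(u\cdot X)\le C\bigl(\eps+\eps|u|+(\delta s_0+u^*\cR u)^{1/4}\bigr).
\]
Here $C'$ depends only on $\bd,J,k,\eps,s_0$.
\end{enumerate}
\end{thm}

The starting point is the star--edge entropy inequality \cite{Bowen,BS18}. The idea of adding a Gaussian wave and differentiating the entropy comes from \cite{BS19}. We describe the wave through the Green's function and its cones, as in \cite{DM}. Noise with covariance $\Im G(z)$ is also used in \cite{HHW}, together with a cancellation between its local and global entropies and a coercivity estimate in the fourth Wiener chaos.

The new step is to read the inequality as a statement about estimating $X$ from the noisy process. It implies that observing a ball gives almost the same estimate on an edge as observing that edge alone, with a total error that does not grow with $L$. We deduce that the estimate is almost linear in the noise, and from this that $X$ is almost Gaussian.

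\section{Preliminaries}

\subsection{Notation and conventions}

We keep the setting of Theorem~\ref{thm:key}. Unless stated otherwise, constants $c,C>0$ depend only on $\bd,J,k$. The norm $|\cdot|$ is Euclidean, and $\preceq$ is the order on symmetric matrices. In Appendix~\ref{app:green} we check that, for $\lambda\in J$, $0<\eta\le1$ and $y=\Im m(\lambda+\ri\eta)$,
\begin{equation}\label{eq:H}
|\zeta_{vw}|\le C,\qquad c\eta\le y\le C,\qquad \Im\zeta_{vw}\ge cy .
\end{equation}
Moreover, $y\ge c$ if $J\subset\fB$, and $y\asymp(E_d-|\lambda|+\eta)^{1/2}$ in the regular case.

Write $e_{oi}$ for the edge $\{o,i\}$ and $B_\ell(e)$ for the set of vertices within distance $\ell$ of an edge $e$. For an invariant function $F$ of finite vertex sets, put
\[
\Delta_\ell(F)=\bE_o\Bigl[F(B_{\ell+1}(o))-\frac12\sum_{i\sim o}F(B_\ell(e_{oi}))\Bigr].
\]
We often use \emph{mass transport}: $\bE_o\sum_{i\sim o}\phi(o,i)=\bE_o\sum_{i\sim o}\phi(i,o)$ whenever $\phi$ depends only on types. The sets $B_{\ell+1}(o)$ and $B_\ell(e_{oi})$ have the same branch on the side of $i$. So any contribution to $F$ that is additive over branches cancels in $\Delta_\ell(F)$. For example, $\Delta_\ell(F)=1$ when $F$ is cardinality.

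Let $\omega_v^j$ be independent standard Brownian motions, independent of $X$. Define
\[
\Psi^j_s=(K^{z_j})^{1/2}\omega^j(s),\qquad Y_s=sX+\Psi_s\qquad(s\ge0).
\]
The noise $\Psi$ is a factor of i.i.d., and $\Psi_s$ has covariance $sK$, where $K=\bigoplus_jK^{z_j}$. For a finite vertex set $U$ and $x\in(\bR^L)^U$, put
\[
\|x\|_U^2=x^{\mathsf T}K_U^{-1}x,\qquad \hat X^U_s=\bE[X_U\mid Y_{s,U}],\qquad I_s(U)=\bD(Y_{s,U})-\bD(\Psi_{s,U}).
\]
A subscript $U$ denotes restriction to $U$, and $\bD$ is differential entropy. Shannon entropy is denoted by $\bH$. Thus $I_s(U)$ is the mutual information between $X_U$ and $Y_{s,U}$. Since $K^z_{vv}\le1/\min_\sigma q_\sigma$, we have $K_U\preceq C$ for sets of bounded size.

The vector $Y_{s,U}$ is a sufficient statistic for the observations on $U$ up to time $s$, so $\hat X^U_s$ is a martingale. We use the two standard facts
\begin{equation}\label{eq:immse}
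\frac{\rd}{\rd s}I_s(U)=\frac12\bE\|X_U-\hat X^U_s\|_U^2,\qquad \bE\bigl[(X_U-\hat X_s^U)(X_U-\hat X_s^U)^{\mathsf T}\bigr]\preceq\frac{K_U}s .
\end{equation}
The first is the I-MMSE formula \cite{GSV}. The second follows by comparison with the estimator $Y_{s,U}/s$.

We collect the errors in one matrix. Choose one vertex $o$ of each type. Let $\cM_s$ be the sum of the $L\times L$ matrices
\[
\bE\bigl[(\hat X^U_{s,v}-\hat X^e_{s,v})(\hat X^U_{s,v}-\hat X^e_{s,v})^{\mathsf T}\bigr]
\]
over these $o$, over $U\in\{B_1(o),B_k(o)\}$, over edges $e\subset U$ and over $v\in e$. With $\Lambda=\operatorname{diag}(\lambda_j)$, put
\[
R_o=\sum_{i\sim o}X_i-\Lambda X_o,\qquad \cR_s=\cM_s+\Lambda\cM_s\Lambda+\sum_o\bE[R_oR_o^{\mathsf T}],
\]
where the last sum is again over the chosen vertices.

\subsection{Proof of Theorem~\ref{thm:key}}

We state five intermediate results and deduce the theorem from them. The first is the entropy inequality in the form we need.

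\begin{prop}\label{prop:info}
For all $\ell\ge0$ and $s>0$ we have $\Delta_\ell(I_s)\ge0$.
\end{prop}

Differentiating in $s$ shows that the posterior mean is local.

\begin{prop}\label{prop:local}
For all $s>0$ we have $\int_0^s\tr\cR_\tau\,\rd\tau\le C\delta s$.
\end{prop}

Locality has two consequences. The first is useful when $\delta s$ is small.

\begin{prop}\label{prop:mart}
Let $U=B_k(o)$, let $u$ be normalized and let $s>0$. There is a Gaussian vector $g$ with $\bE|u\cdot\hat X^U_s-g|\le C(\delta s+u^*\cR_su)^{1/4}$.
\end{prop}

\begin{prop}\label{prop:linear}
Let $U=B_k(o)$ and $s>0$. There are a function $a$ and a deterministic linear map $B$ with $\bE|\hat X^U_s-a(X_U)-B\Psi_{s,U}|^2\le C\tr\cR_s$.
\end{prop}

A good error-correcting code can also have a posterior mean that is almost linear in the noise at most times $s$, because it is decoded abruptly. The next lemma bounds the effect of such transitions. It does not involve graphs.

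\begin{lemma}\label{lem:nojump}
Let $\|\cdot\|$ and $|\cdot|\le\|\cdot\|$ be Euclidean norms on a finite-dimensional space, whose inner product we take from $\|\cdot\|$. Let $x$ be a random vector with $\|x\|\le r$, where $r\ge3$. Let $\Psi$ be an independent standard Brownian motion, $Y_s=sx+\Psi_s$ and $\hat x_s=\bE[x\mid Y_s]$. Put
\[
D(s)=\inf_{a,B}\bE|\hat x_s-a(x)-B\Psi_s|^2,
\]
over functions $a$ and deterministic linear maps $B$. Let $0<s_1\le1$ and $S\ge2$. Then there are $S'\ge S$ and a centered Gaussian vector $g$, independent of $Y_{s_1}$ and with covariance at most $1/s_1$, such that
\[
\bE|\hat x_{S'}-\hat x_{s_1}-g|^2\le Cs_1^{-3/2}\,r\sqrt{\log r}\,\Bigl(S+\int_{s_1}^{S+1}D(s)\,\rd s\Bigr).
\]
The constant $C$ is absolute.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:key}]
(a) We may assume $0<\delta\le1$, since $\Xi_k\le1$ and $\delta=0$ forces $X=0$. By Proposition~\ref{prop:local}, some $s\in[\delta^{-1/3},2\delta^{-1/3}]$ has $\tr\cR_s\le C\delta$. By \eqref{eq:immse}, $u\cdot X_U$ is within $C|u|/\sqrt s$ of $u\cdot\hat X_s^U$ in $L^2$. Proposition~\ref{prop:mart} now gives the claim.

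(b) It suffices to treat one ball $U=B_k(o)$, since we can add the resulting matrices over types. Write $x=X_U$, $\hat x_s=\hat X^U_s$ and $\|\cdot\|=\|\cdot\|_U$. All observations in this proof are restricted to $U$. Lemma~\ref{lem:norms} below and \eqref{eq:H} give $\bE\|x\|^2\le C(n+\delta)$. With $r^2=C(n+1/s_0)/\eps\ge9$, the event $\Omega=\{\|x\|\le r\}$ therefore has probability at least $1-\eps$. Put $\tilde\bP=\bP(\,\cdot\mid\Omega)$ and $\tilde x_s=\tilde\bE[x\mid Y_s]$.

Conditioning on $\mathbf 1_\Omega$ lowers the mutual information between $x$ and $Y_s$ by at most $\log2$. By the I-MMSE formula, this loss has derivative $\frac12\bE\|\bE[x\mid Y_s,\mathbf 1_\Omega]-\hat x_s\|^2$. Hence
\begin{equation}\label{eq:trunc}
\int_0^\infty\tilde\bE\|\tilde x_s-\hat x_s\|^2\,\rd s\le4\log2 .
\end{equation}
Using also Proposition~\ref{prop:local}, choose $s_1\in[s_0,2s_0]$ with $\tr\cR_{s_1}\le C\delta$ and $\tilde\bE\|\tilde x_{s_1}-\hat x_{s_1}\|^2\le C/s_0$.

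Apply Lemma~\ref{lem:nojump} under $\tilde\bP$, with the norms $\|\cdot\|$ and $c|\cdot|$ and with $S=\eps^{-2}$. Proposition~\ref{prop:linear} gives $D(s)\le C\tr\cR_s+C\tilde\bE\|\tilde x_s-\hat x_s\|^2$. So the integral of $D$ is at most $C'$, by Proposition~\ref{prop:local} and \eqref{eq:trunc}. It follows that
\[
\xi=\tilde x_{S'}-\hat x_{s_1}-g\qquad\text{satisfies}\qquad\tilde\bE|\xi|^2\le C'\sqrt{n\log n}.
\]
Also $\xi=(\tilde x_{S'}-x)+(x-\hat x_{s_1})-g$. Under $\tilde\bP$, each of these three terms has second moment matrix at most $2K_U/s_0$. Therefore $\cR=\cR_{s_1}+\sum_{v\in U}\tilde\bE[\xi_v\xi_v^{\mathsf T}]$ satisfies both required bounds.

Finally, write
\[
u\cdot x=u\cdot\hat x_{s_1}+u\cdot g+u\cdot\xi+u\cdot(x-\tilde x_{S'}).
\]
Under $\tilde\bP$, the second term is Gaussian and independent of the first. The last two terms have $L^2$ norms at most $(u^*\cR u)^{1/2}$ and $C\eps|u|$. Proposition~\ref{prop:mart} controls the law of the first term under $\bP$. Passing between $\bP$ and $\tilde\bP$ changes a law by at most $\eps$ in total variation. Since $\Xi_k\le1$, these estimates give the claim.
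\end{proof}

Section~\ref{sec:typical} contains general facts about typical processes. Propositions~\ref{prop:info} and~\ref{prop:local} are proved in Section~\ref{sec:wave}, and the other three statements in Section~\ref{sec:linear}. In Appendix~\ref{app:finite} we deduce Theorems~\ref{thm:all}, \ref{thm:rate}, \ref{thm:sets} and~\ref{thm:singular}.

\section{Entropic inequalities for typical processes}\label{sec:typical}

We use two standard facts about the configuration model; see \cite{Wormald}. First, it is simple with probability bounded below. Second, for fixed $\ell$, the number of vertices whose $\ell$-ball contains a cycle has bounded mean and changes by a bounded amount under a switching. By Azuma's inequality, this number exceeds any fixed positive fraction of $N$ with exponentially small probability.

Call a sequence of graphs \emph{tree-like} if this number is $o(N)$ for every $\ell$. By a diagonal argument, $X$ is typical if and only if, along some sequence of sizes, there are events of probability $e^{-o(N)}$ on which the graphs are tree-like and carry labelings with $\distr^*(f)\to X$. Limits on such events are always understood to be uniform.

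A \emph{factor} of a process is its image under a measurable map that commutes with type-preserving automorphisms.

\begin{lemma}\label{lem:factor}
Weak limits of typical processes are typical. If $X$ is typical and $\omega$ is an independent i.i.d.\ labeling, then every finite-dimensional factor of $(X,\omega)$ is typical.
\end{lemma}

\begin{proof}
The first statement follows from the definition. A factor is a limit in probability of factors given by continuous functions of a finite ball, so it suffices to treat these. Apply such a function to a labeling approximating $X$ and to i.i.d.\ labels on the graph. On tree-like graphs the resulting local statistics have the correct limiting mean, and their variances tend to zero.
\end{proof}

The next lemma is the first moment bound of \cite{Bowen,BC,BS18,DM}, keeping track of the number of labelings.

\begin{lemma}\label{lem:count}
Let $Q$ be a process with values in a finite set, and put $\bH_Q(U)=\bH(Q_U)$. Suppose that, along some sequence of sizes and with probability $e^{-o(N)}$, the graph is tree-like and has at least $e^{\fh N-o(N)}$ labelings by this set with $\distr^*(f)\to Q$. Then $\Delta_\ell(\bH_Q)\ge\fh$ for all $\ell\ge0$. In particular, $\Delta_\ell(\bH_Q)\ge0$ if $Q$ is typical.
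\end{lemma}

\begin{proof}
At every vertex, number the half-edges leading to each type uniformly at random. We call these numbers ports. The result is the configuration model conditioned to be simple.

Given a labeling, the \emph{state} of a vertex is its $(\ell+1)$-ball in the universal cover, with all labels and with the ports at both ends of every edge. The \emph{color} of a half-edge in an edge $e$ is the ball $B_\ell(e)$ with the same data, oriented by that half-edge. The states determine the labeling and the colors. Matched half-edges have colors that are reversals of each other.

There are polynomially many empirical distributions of states. Fix one. Let $N_\chi$ be the number of half-edges of color $\chi$, and let $N_{\sigma\sigma'}=Nq_\sigma\bd_{\sigma\sigma'}$. The states can be assigned in at most $\exp(N\bH(\text{state}\mid\text{type}))$ ways. By Stirling's formula, a uniform matching respects the colors with probability at most
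\[
\exp\Bigl(\frac12\sum_\chi N_\chi\log N_\chi-\frac12\sum_{\sigma,\sigma'}N_{\sigma\sigma'}\log N_{\sigma\sigma'}+O(\log N)\Bigr).
\]
So the expected number of labelings with this empirical distribution is at most
\begin{equation}\label{eq:count}
\exp\Bigl(N\,\bE_o\Bigl[\bH(\text{state of }o)-\frac12\sum_{i\sim o}\bH(\text{color of }(o,i))\Bigr]+O(\log N)\Bigr),
\end{equation}
where the entropies are computed with the types fixed.

Suppose the graph is tree-like and $\distr^*(f)\to Q$. With probability $1-o(1)$ over the ports, the empirical distribution of states is close to the law obtained from $Q$ and independent uniform ports. Under that law, the entropy of a state or color is the entropy of $Q$ on the ball plus the entropy of the ports. The latter is the sum, over vertices $w$ having a parent, of the logarithm of the number of ports at $w$ that can lead to the parent. For a color, $o$ and $i$ are regarded as each other's parents. This sum is additive over branches and cancels. The exponent in \eqref{eq:count} is thus $N\Delta_\ell(\bH_Q)+o(N)$, and Markov's inequality finishes the proof.
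\end{proof}

The same inequality gives a Poincar\'e inequality. For a process $f$, put
\[
\operatorname{osc}_p(f)=\max_o\max_{i,i'\sim o}\bE|f_i-f_{i'}|^p .
\]

\begin{lemma}\label{lem:poincare}
Let $f$ be a factor of $(X,\omega)$ as in Lemma~\ref{lem:factor}, with values in a separable Hilbert space and finite second moments. Then $\bE|f_v-\bE f_v|^p\le C\operatorname{osc}_p(f)$ for $p=1,2$ and all $v$.
\end{lemma}

\begin{proof}
First let $f$ be $\{0,1\}$-valued and put $\beta=\operatorname{osc}_1(f)$. The process $Q_v=(f_v,\max_{w\sim v}f_w)$ is typical. For $i\sim o$, the pair $Q_i$ is $Q_o$ with its entries exchanged, except with probability $C\beta$. For small $\beta$, Lemma~\ref{lem:count} and Fano's inequality give
\[
0\le\Delta_0(\bH_Q)\le\bE_o\bigl[(1-\tfrac12\deg o)\bH(Q_o)\bigr]+C\beta\log(1/\beta).
\]
All degrees are at least $3$, so $\bH(f_v)\le C\beta\log(1/\beta)$. Hence $\min\{\bP(f_v=0),\bP(f_v=1)\}\le C\beta$. This bound is trivial when $\beta$ is not small.

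For real $f$, apply the bound to $\mathbf 1\{f>x\}$ and integrate in $x$. This gives the case $p=1$ with a median in place of the mean, and hence with the mean. For Hilbert space values, apply the real case to $\langle f,\gamma\rangle$ and average over a standard Gaussian vector $\gamma$ in a finite-dimensional subspace. Then exhaust the space by such subspaces.

For $p=2$ we use the extrapolation argument of \cite{Mat}. The maximum defining $\operatorname{osc}_2$ is comparable to a finite sum, so we may treat each coordinate separately. Centering does not increase $\operatorname{osc}_2$, so let $f$ be real and centered. Put $F=f|f|$ and $V=\max_v\bE f_v^2$, and define $b_v$ by $b_v|b_v|=\bE F_v$. Then
\[
\bE f_v^2\le\bE(f_v-b_v)^2\le2\,\bE|F_v-\bE F_v|\le C\operatorname{osc}_1(F)\le C\sqrt{V\operatorname{osc}_2(f)} .
\]
Taking the maximum over $v$ completes the proof.
\end{proof}

\section{Entropy of the Gaussian wave and locality}\label{sec:wave}

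The norm $\|\cdot\|_U$ is a sum of local terms. For real $x$ and $v\sim w$, define
\begin{gather*}
\cE_v(x)=\sum_j\frac{y_j}{\eta_j}\bigl|((A-z_j)x^j)_v\bigr|^2,\qquad
\|x\|_{vw,0}^2=\sum_j\frac{y_j\,|x_w^j+\zeta_{vw}(z_j)x_v^j|^2}{\Im\zeta_{vw}(z_j)},\\
\|x\|^2_{vw,\ell}=\cE_w(x)+\sum_{w'\sim w,\ w'\ne v}\|x\|^2_{ww',\ell-1}\qquad(\ell\ge1).
\end{gather*}
Note that $\bE_o\cE_o(X)=y_*^2\delta$.

\begin{lemma}\label{lem:norms}
For every $\ell\ge0$,
\begin{gather}
\|x\|^2_{B_\ell(e_{oi})}=\|x\|^2_{oi,\ell}+\|x\|^2_{io,\ell},\qquad
\|x\|^2_{B_{\ell+1}(o)}=\cE_o(x)+\sum_{i\sim o}\|x\|^2_{oi,\ell},\label{eq:split}\\
\|x\|^2_{vw,\ell}\ge cy_*^2(|x_v|^2+|x_w|^2).\label{eq:lower}
\end{gather}
Moreover, the function $U\mapsto\bD(\Psi_{s,U})$ has $\Delta_\ell$ equal to
\begin{equation}\label{eq:hs}
\fh_s=\sum_j\Bigl(\frac12\log\frac{2\pi e\,s\eta_j}{y_j}-\int\log|\lambda-z_j|\,\rho(\rd\lambda)\Bigr).
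\end{equation}
\end{lemma}

\begin{proof}
We may treat one index $j$ and drop it. Let $U$ be one of the balls. The Schur complement formula gives $G_U^{-1}=A_U-z-\Sigma$, where $\Sigma$ is diagonal with $\Sigma_w=\sum_{w'\sim w,\,w'\notin U}\zeta_{ww'}$. Hence
\begin{equation}\label{eq:ward}
yK_U=\Im G_U=G_U(\eta+\Im\Sigma)G_U^*,\qquad\|x\|_U^2=y\sum_{w\in U}\frac{|(G_U^{-1}x)_w|^2}{\eta+\Im\Sigma_w}.
\end{equation}
An interior vertex $w$ contributes $\cE_w(x)$. If $w$ is a leaf attached to $v$, then $z+\Sigma_w=-1/\zeta_{vw}$ by \eqref{eq:rec}, so $w$ contributes $\|x\|_{vw,0}^2$. This proves \eqref{eq:split}.

By \eqref{eq:rec}, with sums over the neighbors $w'\ne v$ of $w$,
\[
x_w+\zeta_{vw}x_v=\zeta_{vw}\Bigl(((A-z)x)_w-\sum_{w'}(x_{w'}+\zeta_{ww'}x_w)\Bigr),\qquad
\Im\zeta_{vw}=|\zeta_{vw}|^2\Bigl(\eta+\sum_{w'}\Im\zeta_{ww'}\Bigr).
\]
Cauchy--Schwarz gives $\|x\|_{vw,0}\le\|x\|_{vw,1}$, and induction gives $\|x\|_{vw,0}\le\|x\|_{vw,\ell}$. Since $x$ is real and $\zeta=\zeta_{vw}$ is bounded,
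\[
|x_w+\zeta x_v|^2=(x_w+x_v\Re\zeta)^2+(x_v\Im\zeta)^2\ge c(\Im\zeta)^2(x_v^2+x_w^2).
\]
With \eqref{eq:H}, this proves \eqref{eq:lower}.

Let $p(w)$ be the parent of $w$. In $B_\ell(e_{oi})$ we set $p(o)=i$ and $p(i)=o$. Gaussian elimination from the leaves, together with \eqref{eq:rec}, gives
\[
\det G_{B_{\ell+1}(o)}=G_{oo}\prod_{w\ne o}\zeta_{p(w)w},\qquad
\det G_{B_\ell(e_{oi})}=(1-\zeta_{oi}\zeta_{io})^{-1}\prod_w\zeta_{p(w)w}.
\]
Insert these and \eqref{eq:ward} into $\bD(\Psi_{s,U})=\frac12\log\det(2\pi e\,sK_U)$. The terms belonging to branches cancel in $\Delta_\ell$. What remains is
\[
\frac12\log\frac{2\pi e\,s\eta}y+\bE_o\Bigl[\log|G_{oo}|+\frac12\sum_{i\sim o}\log|1-\zeta_{oi}\zeta_{io}|\Bigr].
\]
This equals \eqref{eq:hs} by \eqref{eq:bethe}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:info}]
Take events of probability $e^{-o(N)}$ on which the graphs are tree-like and carry labelings $f$ with $\distr^*(f)\to X$. After truncation at a slowly growing level, we may assume that $N^{-1}\sum_v|f_v|^2$ is bounded. On each such graph, let $Z$ be $sf$ plus centered Gaussian noise with covariance $\bigoplus_j(s\eta_j/y_j)|A-z_j|^{-2}$.

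The functions $|\lambda-z_j|^{-1}$ are uniform limits of polynomials on bounded intervals. So, as in Lemma~\ref{lem:factor}, $\distr^*(Z)\to Y_s$ in probability. The empirical spectral measure tends to $\rho$, so $\bD(Z)=N\fh_s+o(N)$.

Partition a large cube in $\bR^L$ into cells of side $a$, and regard its complement as one more cell. Write $[x]$ for the cell containing $x$. Let $p$ be the probability that $Y_{s,o}$ lies outside the cube, for a random root $o$. Uniform laws maximize entropy on a small cell, and Gaussian laws maximize it for a given second moment. By concavity,
\[
\bH([Z])\ge\bD(Z)-\sum_v\bD(Z_v\mid[Z_v])\ge N\Bigl(\fh_s-(1-p)L\log a-\frac{Lp}2\log\frac{b}p\Bigr)-o(N),
\]
where $b$ does not depend on $N$ or on the partition. Since $Y_{s,o}$ has a density, $\distr^*([Z])\to[Y_s]$ in probability. So there are at least $\exp(\bH([Z])-o(N))$ labelings by cells whose statistics tend to $[Y_s]$.

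Apply Lemma~\ref{lem:count} and let the large cube increase to $\bR^L$. For the partition of all of $\bR^L$ into cells of side $a$, we get $\Delta_\ell(\bH_{[Y_s]})\ge\fh_s-L\log a$. The vector $Y_{s,U}$ has a bounded density and finite variance. By R\'enyi's theorem \cite{Renyi}, $\bH([Y_{s,U}])+L|U|\log a\to\bD(Y_{s,U})$ as $a\to0$. Hence $U\mapsto\bD(Y_{s,U})$ has $\Delta_\ell$ at least $\fh_s$. Subtracting \eqref{eq:hs} finishes the proof.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:local}]
We suppress the subscript $s$ on posterior means. Use \eqref{eq:immse}, \eqref{eq:split}, mass transport and the orthogonality of conditional expectations. For $\ell\ge0$ they give
\begin{equation}\label{eq:diss1}
2\frac{\rd}{\rd s}\Delta_\ell(I_s)=\bE_o\Bigl[\cE_o(X-\hat X^{B_{\ell+1}(o)})-\sum_{i\sim o}\bigl\|\hat X^{B_{\ell+1}(o)}-\hat X^{B_\ell(e_{oi})}\bigr\|^2_{oi,\ell}\Bigr].
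\end{equation}

We need a second identity of this kind. Let $\ell\ge1$. Subadditivity of entropy, conditional on the values in $B_\ell(o)$, gives
\[
\bD(Y_{s,B_{\ell+1}(o)})\le\sum_{i\sim o}\bD(Y_{s,B_\ell(e_{oi})})-(\deg o-1)\bD(Y_{s,B_\ell(o)}).
\]
For $\Psi_s$ this is an equality. Indeed, no local term of $\|x\|^2_{B_{\ell+1}(o)}$ involves leaves from two different branches, so these sets of leaves are conditionally independent. Therefore
\[
\Delta'_\ell(s):=\bE_o\Bigl[\frac12\sum_{i\sim o}I_s(B_\ell(e_{oi}))-(\deg o-1)I_s(B_\ell(o))\Bigr]\ge\Delta_\ell(I_s)\ge0 .
\]
Since $\sum_{i\sim o}\|x\|^2_{io,\ell}=\cE_o(x)+(\deg o-1)\|x\|^2_{B_\ell(o)}$, we obtain as before
\begin{equation}\label{eq:diss2}
2\frac{\rd}{\rd s}\Delta'_\ell(s)=\bE_o\Bigl[\cE_o(X-\hat X^{B_\ell(o)})-\sum_{i\sim o}\bigl\|\hat X^{B_\ell(e_{oi})}-\hat X^{B_\ell(o)}\bigr\|^2_{io,\ell}\Bigr].
\end{equation}

Both $\Delta_\ell(I_s)$ and $\Delta'_\ell(s)$ start at zero and stay nonnegative. In \eqref{eq:diss1} and \eqref{eq:diss2}, the first term has expectation at most $\bE_o\cE_o(X)=y_*^2\delta$. So the expected sums have integral at most $y_*^2\delta s$ over $[0,s]$.

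Fix an edge $e$ with an endpoint $v$, and consider the chain
\[
e\subset B_1(v)\subset B_1(e)\subset B_2(v)\subset\dots\subset B_{2k}(v).
\]
By \eqref{eq:lower}, each step changes the posterior mean on $e$ by a vector whose mean square has integral at most $C\delta s$. Each set $U\supset e$ in the definition of $\cM_s$ lies in $B_{2k}(v)$. By Jensen's inequality, $\int_0^s\tr\cM_\tau\,\rd\tau\le C\delta s$. Finally, $\Lambda$ is bounded, and $\bE_o|R_o|^2\le C\delta$ by \eqref{eq:H}.
\end{proof}

\section{From locality to Gaussianity}\label{sec:linear}

\subsubsection*{The wave on a star}

\begin{lemma}\label{lem:star}
Let $\Re z\in J$ and $0<\Im z\le1$, and let $i\ne i'$ be neighbors of $o$.
\begin{enumerate}
\item[(1)] We have $c\preceq K^z_{\{o,i,i'\}}\preceq C$.
\item[(2)] Every $b\in\bR^{B_1(o)}$ satisfies $b^{\mathsf T}K^zb\ge c(b_i-b_{i'})^2$.
\item[(3)] Let $\Gamma^z$ be the correlation matrix of $K^z_{B_1(o)}$. Every entrywise product of two or more such matrices, with possibly different $z$, is at least $c$.
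\end{enumerate}
\end{lemma}

\begin{proof}
Let $\lambda=\Re z$. Let $\Pi_\lambda$ be the orthogonal projection of $\bR^{B_1(o)}$ onto the solutions of $\sum_{i\sim o}x_i=\lambda x_o$. By \eqref{eq:split} and \eqref{eq:H}, a solution satisfies $x^{\mathsf T}(K^z_{B_1(o)})^{-1}x\le C|x|^2$. Cauchy--Schwarz gives $(b\cdot x)^2\le C|x|^2\,b^{\mathsf T}K^zb$, that is, $K^z_{B_1(o)}\succeq c\Pi_\lambda$.

Any values on $\{o,i,i'\}$ extend to a solution of comparable norm, by using a third neighbor $i''$. This proves (1). The solution $\mathbf 1_i-\mathbf 1_{i'}$ proves (2).

A vector $b$ in the kernel of the entrywise product $\Pi_\lambda\circ\Pi_{\lambda'}$ satisfies $\sum_vb_vx_vx'_v=0$ for all solutions $x$ and $x'$ of the respective equations. Taking $x=\mathbf 1_i-\mathbf 1_{i'}$ and $x'=\mathbf 1_i-\mathbf 1_{i''}$ shows that $b_i=0$ for every neighbor $i$. Solutions that do not vanish at $o$ then give $b_o=0$. By compactness of $J$, we have $\Pi_\lambda\circ\Pi_{\lambda'}\succeq c$. The Schur product theorem and (1) give (3) for two factors. Entrywise multiplication by a further correlation matrix preserves this lower bound.
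\end{proof}

\subsubsection*{The posterior mean is almost a Wiener integral}

The martingale below is that of stochastic localization \cite{Eldan}. It was used for Gaussian approximation in \cite{EMZ}.

\begin{proof}[Proof of Proposition~\ref{prop:mart}]
We will construct $g$ from Wiener integrals against a Brownian motion that does not depend on $u$. So we may treat real and imaginary parts separately and assume that $u$ is real. Put $\vartheta=(\delta s+u^{\mathsf T}\cR_su)^{1/2}$. We may assume $\vartheta\le1$, since otherwise $g=0$ works. Then $u\cdot X_v$ and $(\Lambda u)\cdot X_v=\sum_{i\sim v}u\cdot X_i-u\cdot R_v$ both have $L^2$ norm at most $C$.

For a finite set $V$, the innovation process $W^V_\tau=Y_{\tau,V}-\int_0^\tau\hat X^V$ is a Brownian motion with covariance $K_V$ in the filtration of $Y_{\cdot,V}$. For $v\in V$, the filtering equation \cite{FKK} states that
\[
u\cdot\hat X^V_{s,v}=\bE[u\cdot X_v]+\int_0^s\gamma^V_v\cdot\rd W^V,\qquad\gamma_v^V(\tau)=K_V^{-1}\Cov(X_V,u\cdot X_v\mid Y_{\tau,V}).
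\]
We extend $\gamma_v^V$ by zero outside $V$, and put $\tn\gamma=\bE\bigl(\int_0^s\gamma^{\mathsf T}K\gamma\,\rd\tau\bigr)^{1/2}$.

Let $V$ be a ball of radius $1$ or $k$, let $v\in e\subset V$, and put $M=(\hat X^V-\hat X^e)_e$. On $e$ we have $\rd W^e=\rd W^V+M\,\rd\tau$. Therefore
\[
\int_0^s(\gamma_v^V-\gamma_v^e)\cdot\rd W^V=u\cdot M_{s,v}+\int_0^s\gamma^e_v\cdot M\,\rd\tau .
\]
It\^o's isometry and Lemma~\ref{lem:star}(1) give $\bE\int_0^s|\gamma^e_v|^2\le C$. By Cauchy--Schwarz and Proposition~\ref{prop:local}, the right side has $L^1$ norm at most $C\vartheta$. The left side is the final value of a continuous martingale whose quadratic variation $Z^2$ satisfies $\bE Z^2\le C$. Burkholder's weak type inequality \cite{Burk} gives $\bP(Z>x)\le C\vartheta/x$. Hence
\begin{equation}\label{eq:gamma}
\tn{\gamma_v^V-\gamma_v^e}=\bE Z\le\int_0^\infty\min\{1,C\vartheta/x,C/x^2\}\,\rd x\le C\sqrt\vartheta .
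\end{equation}

Apply this with $V=B_1(v)$ and two edges $e,e'$ at $v$. The difference $\gamma_v^e-\gamma_v^{e'}$ is supported on three vertices, so Lemma~\ref{lem:star}(1) controls each of its entries. Thus the entry of $\gamma_v^e$ at the other endpoint of $e$ is small, and its entry at $v$ almost does not depend on $e$. Let $\alpha_v\in L^2([0,s];\bR^L)$ be the average of these entries at $v$ over $e\ni v$. Using \eqref{eq:gamma} again, we get
\begin{equation}\label{eq:alpha}
\tn{\gamma^V_v-\alpha_v\mathbf 1_v}\le C\sqrt\vartheta
\end{equation}
for every ball $V\ni v$ of radius $1$ or $k$. Because $\cR_s\succeq\Lambda\cM_s\Lambda$, the same argument applies to $\Lambda u$. Denote the corresponding objects by $\tilde\gamma$ and $\tilde\alpha$.

For any star $V=B_1(w)$, the process $\sum_{i\sim w}\gamma_i^V-\tilde\gamma_w^V$ is the integrand of the martingale $\bE[u\cdot R_w\mid Y_{\tau,V}]$. Its norm $\tn\cdot$ is therefore at most $\vartheta$. By \eqref{eq:alpha},
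\[
\tn{\textstyle\sum_{i\sim w}\alpha_i\mathbf 1_i-\tilde\alpha_w\mathbf 1_w}\le C\sqrt\vartheta .
\]
Lemma~\ref{lem:star}(2) gives $\operatorname{osc}_1(\alpha)\le C\sqrt\vartheta$. The process $\alpha$ is a factor of $(X,\omega)$. So Lemma~\ref{lem:poincare} allows us to replace $\alpha_v$ in \eqref{eq:alpha} by the deterministic function $\bE\alpha_v$. The variables
\[
g_v=\bE[u\cdot X_v]+\int_0^s\bE\alpha_v\cdot\rd W^U_v\qquad(v\in U)
\]
are jointly Gaussian. Davis's inequality \cite{Davis} gives $\bE|u\cdot\hat X^U_{s,v}-g_v|\le C\tn{\gamma_v^U-(\bE\alpha_v)\mathbf 1_v}\le C\sqrt\vartheta$.
\end{proof}

\subsubsection*{The posterior mean is almost linear in the noise}

\begin{proof}[Proof of Proposition~\ref{prop:linear}]
We suppress $s$, and write $F\approx F'$ if $\bE|F-F'|^2\le C\tr\cR_s$. Let $e=e_{vi}$ and $e'=e_{vi'}$ be two edges at $v$. Then $\hat X^e_v\approx\hat X_v^{B_1(v)}\approx\hat X_v^{e'}$.

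Condition on $X$ and $\Psi_v$. Then $\hat X^e_v$ is a function of $\Psi_i$, and $\hat X^{e'}_v$ is a function of $\Psi_{i'}$. The Gaussian pairs $(\Psi^j_i,\Psi^j_{i'})$ are independent for different $j$. By Lemma~\ref{lem:star}(1), their correlations are at most $1-c$ in absolute value. Expanding in Hermite polynomials shows that any square integrable functions $F(\Psi_i)$ and $F'(\Psi_{i'})$ also have correlation at most $1-c$. Hence $c\Var F\le\Var(F-F')$.

Summing over coordinates, we see that $\hat X_v^e\approx\bE[\hat X_v^e\mid X,\Psi_v]$. Consequently,
\[
\hat X^V_v\approx F_v:=\bE\bigl[\hat X_v^{B_1(v)}\mid X,\Psi_v\bigr]
\]
for every ball $V\ni v$ of radius $1$ or $k$. For a star $V=B_1(w)$ we have $\sum_{i\sim w}\hat X_i^V-\Lambda\hat X^V_w=\bE[R_w\mid Y_V]$. Therefore
\begin{equation}\label{eq:F}
\sum_{i\sim w}F_i-\Lambda F_w\approx0 .
\end{equation}

Given $X$, expand $F_v$ in normalized Hermite polynomials $H_{\mathbf p}(\Psi_v)$ of the standardized coordinates of $\Psi_v$. Grouping by degree, write
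\[
F_v=a_v(X)+\alpha_v(X)\Psi_v+F_v^{\ge2},
\]
where $\alpha_v$ is an $L\times L$ matrix. Polynomials with different multi-indices are orthogonal, also at different vertices. For fixed $\mathbf p$, the Gram matrix of the $H_{\mathbf p}(\Psi_v)$ on a star is the entrywise product in which $\Gamma^{z_j}$ occurs $p_j$ times. By \eqref{eq:F} and Lemma~\ref{lem:star}(3), we get $F_v^{\ge2}\approx0$ for all $v$.

In degree one, \eqref{eq:F} and Lemma~\ref{lem:star}(2) give $s\operatorname{osc}_2(\alpha)\le C\tr\cR_s$ for the Hilbert--Schmidt norm. By Lemma~\ref{lem:poincare}, $\alpha_v\Psi_v\approx(\bE\alpha_v)\Psi_v$. Thus $\hat X^U-B\Psi_U\approx(a_v(X))_{v\in U}$, where $B=\bigoplus_{v\in U}\bE\alpha_v$. The best approximation of the left side by a function of $X$ is $\bE[\hat X^U\mid X]$, which depends only on $X_U$.
\end{proof}

\subsubsection*{Abrupt decoding is costly}

The last step uses the fact that noise spreads any transition over a window of length about $1/r$. This resembles the rounding of first order transitions by disorder \cite{AW}.

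\begin{proof}[Proof of Lemma~\ref{lem:nojump}]
The infimum defining $D(s)$ is attained at the orthogonal projection. So we may take $a_s(x)=\bE[\hat x_s\mid x]$ and, by Gaussian integration by parts, $B_s=\bE\Cov(x\mid Y_s)$. We have $0\preceq B_s\preceq1/s$ and $\tr B_s\le r^2$. In particular $\bE\|B_s\Psi_s\|^2\le r^2$.

Put $h=\sqrt{s_1}/(r\sqrt{\log r})$. Divide $(s_1,\infty)$ into intervals of length $h/2$. In each, choose a point where $D$ is at most its average, and stop at the first chosen point $S'\ge S$. This gives $s_1<s_2<\dots<s_M=S'$ with gaps at most $h$, with $M\le CS/h$, and with
\[
\sum_{l\ge2}D(s_l)\le\frac2h\int_{s_1}^{S+1}D(s)\,\rd s .
\]

Let $s<s'$ be consecutive points and put $h'=s'-s$. Define $\phi$ by $\phi(Y_{s'})=\hat x_{s'}-B_{s'}Y_{s'}$, and put $b(x)=a_{s'}(x)-s'B_{s'}x$. The vector
\[
Z=\phi(Y_{s'})-b(x)=\hat x_{s'}-a_{s'}(x)-B_{s'}\Psi_{s'}
\]
satisfies $\bE|Z|^2=D(s')$ and $\bE|Z|^4\le Cr^4$.

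We claim that $b(x)$ can already be estimated at time $s$. Let $Y'$ be $Y_s$ plus an independent centered Gaussian vector of covariance $h'$. Given $x$, the vectors $Y'$ and $Y_{s'}$ are Gaussian with covariance $s'$, and their means differ by $h'x$. The likelihood ratio of the first law to the second, evaluated at $Y_{s'}$, is
\[
\mathcal L=\exp\Bigl(-\frac{h'\langle x,\Psi_{s'}\rangle}{s'}-\frac{h'^2\|x\|^2}{2s'}\Bigr).
\]
Given $x$, its logarithm is Gaussian with nonpositive mean and variance at most $1/\log r$. Hence $\bE\mathcal L^4\le C$ and $\bP(\mathcal L>e^4)\le r^{-8}$. By H\"older's inequality,
\[
\bE|\phi(Y')-b(x)|^2=\bE[|Z|^2\mathcal L]\le e^4D(s')+C .
\]
Thus $\phi(Y')$ predicts $\phi(Y_{s'})$ with mean square error at most $C(D(s')+1)$. It uses only $Y_s$ and independent randomness. So the conditional expectation given $\mathcal F_s=\sigma(Y_\tau:\tau\le s)$ does at least as well.

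Let $W_s=Y_s-\int_0^s\hat x_\tau\,\rd\tau$ be the innovation Brownian motion. Since $\hat x$ is a martingale,
\[
\hat x_{s'}-\hat x_s=B_{s'}(W_{s'}-W_s)+B_{s'}\int_s^{s'}(\hat x_\tau-\hat x_s)\,\rd\tau+\bigl(\phi(Y_{s'})-\bE[\phi(Y_{s'})\mid\mathcal F_s]\bigr).
\]
The middle term has norm at most $2rh/s_1\le2/\sqrt{s_1}$. The last two terms are martingale differences, so the errors from different steps are orthogonal. Put $g=\sum_{l\ge2}B_{s_l}(W_{s_l}-W_{s_{l-1}})$. Then
\[
\bE|\hat x_{S'}-\hat x_{s_1}-g|^2\le C\sum_{l\ge2}\bigl(D(s_l)+1/s_1\bigr),
\]
which gives the stated bound. The vector $g$ is Gaussian and independent of $\mathcal F_{s_1}$. Its covariance is at most $\sum_{l\ge2}(s_l-s_{l-1})/s_l^2\le1/s_1$.
\end{proof}

\appendix
\section{From the tree to finite graphs}\label{app:finite}

\begin{lemma}\label{lem:compact}
Let $\mathcal K$ be a weakly compact set of laws of processes, none of which is typical. With probability $1-e^{-\Omega(N)}$, no labeling of $\cG(N,\bd)$ has $\distr^*(f)\in\mathcal K$.
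\end{lemma}

\begin{proof}
Each law in $\mathcal K$ has a neighborhood that is reached with exponentially small probability. Finitely many of these neighborhoods cover $\mathcal K$.
\end{proof}

For fixed $L$ and $z_j$, an upper bound on $n$ defines a compact set of laws. An upper bound on $\delta$ and the normalization of $u$ are closed conditions, by Fatou's lemma. The function $\Xi_k(u\cdot X)$ is continuous in $u$ and in the law of $X$. We also use
\[
|\Xi_k(X)-\Xi_k(X')|\le C(\bE_o|X_o-X'_o|^2)^{1/2}
\]
for jointly invariant $X,X'$, where $C$ depends only on $\bd$ and $k$.

Below, a complex coordinate $f^j$ with coefficient $u_j$ stands for the two real coordinates $\Re f^j$ and $\Im f^j$. They have coefficients $u_j$ and $\ri u_j$, and the same $z_j$.

\subsection{Small spectral sets}

\begin{proof}[Proof of Theorem~\ref{thm:sets}]
We may assume $|S|\le1$. First let $J\subset\fB$. Let $I_j$ be the components of $S$, with midpoints $\lambda_j$ and lengths $\eta_j$. Put
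\[
u_j=|\mathbf 1_{I_j}(A)\psi|,\qquad f^j=\sqrt N\,\mathbf 1_{I_j}(A)\psi/u_j,
\]
with $f^j=0$ if $u_j=0$. Then $\sqrt N\psi=u\cdot f$, the vector $u$ is normalized for $\distr^*(f)$, and $|u|\le\sqrt2$. Since $|(A-z_j)f^j|^2\le2\eta_j^2N$, we have
\begin{equation}\label{eq:window}
\delta\le2y_*^{-2}\sum_jy_j\eta_j\le C|S| .
\end{equation}

In the regular case with $J=[-E_d,E_d]$, put $\kappa=|S|^{2/3}$. As windows $I_j$, use the two closed intervals of length $\kappa$ at the ends of $J$, together with the components of the rest of $S$. Then $y_*^2\ge c\kappa$, and the two end windows have $y_j\le C\sqrt\kappa$. The first inequality in \eqref{eq:window} gives $\delta\le C(|S|+\kappa^{3/2})/\kappa\le C|S|^{1/3}$.

In either case, call the resulting bound $\delta_0$. Consider the laws with $n\le2+L$ and $\delta\le\delta_0$ for which some normalized $u$ with $|u|\le\sqrt2$ has $\Xi_k(u\cdot X)\ge C\delta_0^{1/6}$. They form a compact set. For large $C$, none is typical, by Theorem~\ref{thm:key}(a). Now apply Lemma~\ref{lem:compact}.
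\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:singular}]
Scale $X$ so that $\bE_oX_o^2\le1$. The square integrable real factors of $X$ form a Hilbert space with inner product $\bE_o[f_of'_o]$. By mass transport, $A$ is a bounded self-adjoint operator on this space, and $\mu_X$ is the spectral measure of the vector $X$.

Given $\theta>0$, choose a compact null set $S_0\subset\fB^*$ carrying all but $\theta$ of the mass of $\mu_X$. Let $J$ be a compact neighborhood of $S_0$ in $\fB^*$. Cover $S_0$ by a finite union of intervals $S\subset J$ of small total length. Form the windows $I_j$ of the preceding proof, and take the normalized projections $\mathbf 1_{I_j}(A)X$ as coordinates. They are jointly typical by Lemma~\ref{lem:factor}, and the same bounds on $\delta$ hold. The sum of the projections is within $\sqrt\theta$ of $X$. Theorem~\ref{thm:key}(a) gives
\[
\Xi_k(X)\le C_J|S|^{1/18}+C\sqrt\theta,
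\]
where the last constant does not depend on $J$. Let $|S|\to0$ and then $\theta\to0$. We get $\Xi_k(X)=0$ for every $k$. Gaussian laws form a closed set, so $X$ is Gaussian.

Let $\Phi^\mu$ be the centered Gaussian process with covariance $K^\mu$. The kernel $\int K^{\lambda+\ri\eta}\mu(\rd\lambda)$ is a bounded nonnegative function of $A$. So it is the covariance of a Gaussian linear factor of i.i.d. It tends to $K^\mu$ as $\eta\to0$, and hence $\Phi^\mu$ is typical. If $\mu$ is singular, uniqueness follows from the first part.

Otherwise write $\mu=\mu_{\rm s}+\varphi\rho$, with $\mu_{\rm s}$ singular, $\varphi$ vanishing outside $\fB$, and $\int\varphi\,\rd\rho>0$. This is possible because $\rho$ has positive density on $\fB$. Let $\omega$ be independent uniform signs, independent of $\Phi^{\mu_{\rm s}}$, and put $X=\Phi^{\mu_{\rm s}}+\sqrt\varphi(A)\omega$. The rows of $\sqrt\varphi(A)$ lie in $\ell_2$, and they are not all zero. The process $X$ is a weak limit of factors of i.i.d., so it is typical. Its covariance is $K^\mu$, by Stieltjes inversion. The fourth cumulant of $X_v$ is $-2\sum_w\sqrt\varphi(A)_{vw}^4$, which is negative for some $v$. So $X$ is not Gaussian.
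\end{proof}

\subsection{Time evolution}

\begin{proof}[Proof of Theorem~\ref{thm:rate}]
It suffices to prove the claim for small $\eps$, with the threshold $C\eps$ in place of $\eps$. Replacing $\psi$ by $e^{\ri t_0A}\psi$, we may assume $I=[0,T]$.

Put $\eta=\eps/T$. For each nonempty window $I_j=J\cap[j\eta,(j+1)\eta)$, choose $\lambda_j\in I_j$ and set
\begin{equation}\label{eq:coords}
z_j=\lambda_j+\ri\eta,\qquad f^j=\sqrt{N/\eta}\;\mathbf 1_{I_j}(A)\psi,\qquad u_j(t)=\sqrt\eta\,e^{\ri tj\eta}.
\end{equation}
For $\distr^*(f)$ we have $\delta\le C$ and $n\le2+1/\eta$. Every $u(t)$ is normalized and satisfies $|u(t)|\le C$. For $t\in[0,T]$,
\begin{equation}\label{eq:approx}
N^{-1/2}\bigl|\sqrt Ne^{\ri tA}\psi-u(t)\cdot f\bigr|\le T\eta=\eps .
\end{equation}

Let $X$ be any typical process with the same bounds on $\delta$ and $n$ for which every $u(t)$ is normalized. Apply Theorem~\ref{thm:key}(b) with $s_0=\eps^4$. Then $\Xi_k(u(t)\cdot X)<C\eps$ unless $u(t)^*\cR u(t)>\eps^4$. Parseval's identity gives
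\begin{equation}\label{eq:parseval}
\int_0^{2\pi/\eta}u(t)^*\cR u(t)\,\rd t=2\pi\tr\cR .
\end{equation}
So the set of $t\in[0,T]$ with $\Xi_k(u(t)\cdot X)\ge C\eps$ has measure less than $C_\eps\sqrt{T\log T}$.

Among laws satisfying the stated conditions, those for which this set has measure at least $C_\eps\sqrt{T\log T}$ form a closed set, by the reverse Fatou lemma. This set is compact and contains no typical law. Lemma~\ref{lem:compact} and \eqref{eq:approx} finish the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:all}]
Again it suffices to obtain $C\eps$ in place of $\eps$. Adding a constant does not change $\Xi_k$, so we may assume that $\psi$ is orthogonal to constants and $|\psi|\le1$.

Put $\kappa_0=\eps^{16}$ and $M=\lceil\eps^{-2}\rceil$. Given $\kappa_l$, we choose below a number $T_l$ that depends only on $d,k,\eps,\kappa_l$, and we put $\kappa_{l+1}=\min\{\kappa_l/2,\eps/T_l\}$. By Friedman's theorem \cite{Friedman}, with probability $1-o_N(1)$ all nontrivial eigenvalues have absolute value at most $E_d+\kappa_M$. We work on this event.

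For each $\psi$ there is $l<M$ such that the spectral mass of $\psi$ in $\{\kappa_{l+1}<E_d-|\lambda|\le\kappa_l\}$ is at most $\eps^2$. The same $l$ works for $e^{\ri t_0A}\psi$ for every $t_0$. Put
\[
\kappa=\kappa_l,\qquad\eta=\eps/T_l,\qquad s_0=\eps^4\kappa,\qquad\beta=\eps^{-2}s_0^{-1/2}.
\]
On $\{|\lambda|<E_d-\kappa\}$, use the coordinates \eqref{eq:coords}. Let $\psi_\pm$ be the projections of $\psi$ onto the energies within $\kappa_{l+1}$ of $\pm E_d$. Add the two coordinates
\[
z_\pm=\pm E_d+\ri\kappa,\qquad f^\pm=\beta\sqrt N\psi_\pm,\qquad u_\pm(t)=\beta^{-1}e^{\pm\ri tE_d}.
\]
Every $u(t)$ is normalized, $|u(t)|\le C$, and \eqref{eq:approx} holds on $[0,T_l]$ with error $2\eps$. We have $n\le2+1/\eta+\beta^2$. Since $y_*^2\ge c\kappa$ and $y_\pm\le C\sqrt\kappa$,
\[
\delta s_0\le\frac{Cs_0}\kappa\bigl(1+\beta^2\kappa^{3/2}\bigr)=C\bigl(\eps^4+\eps^{-4}\sqrt\kappa\bigr)\le C\eps^4 .
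\]

Apply Theorem~\ref{thm:key}(b) to a typical process with these bounds. Split $u(t)=u'(t)+u''(t)$, where $u''$ consists of the edge coefficients. Then
\[
u(t)^*\cR u(t)\le2u'(t)^*\cR u'(t)+C/(s_0\beta^2)=2u'(t)^*\cR u'(t)+C\eps^4 .
\]
We bound the first term on average by \eqref{eq:parseval}. So $\Xi_k(u(t)\cdot X)<C\eps$ outside a subset of $[0,T_l]$ of measure $C_{\eps,\kappa}\sqrt{T_l\log T_l}$. Choose $T_l$ so large that this is less than $\eps T_l$.

As in the preceding proof, Lemma~\ref{lem:compact} transfers the bound to the graph, simultaneously for all $l<M$. Thus, for each $\psi$, there is $l$ such that the exceptional times in every interval of length $T_l$ have measure at most $\eps T_l$. An interval $I$ of length at least $T_0':=\max_{l<M}T_l$ is covered by at most $2|I|/T_l$ such intervals. This proves the theorem, with $T_0'$ as the required length.
\end{proof}

\section{Green's function identities}\label{app:green}

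For $v\sim w$, the Schur complement formula gives
\begin{equation}\label{eq:rec}
-\frac1{\zeta_{vw}}=z+\sum_{w'\sim w,\,w'\ne v}\zeta_{ww'},\qquad-\frac1{G_{vv}}=z+\sum_{w'\sim v}\zeta_{vw'},\qquad G_{vv}=\frac{\zeta_{wv}}{1-\zeta_{vw}\zeta_{wv}} .
\end{equation}
An off-diagonal entry of $G$ is a diagonal entry times the product of the factors $-\zeta$ along the connecting path. So all entries extend continuously to $\fB$, and $\Im m>0$ there. For compact $J\subset\fB$, this gives \eqref{eq:H} and $y\ge c$.

In the regular case, $(d-1)\zeta^2+z\zeta+1=0$. For $|\lambda|\le E_d$ and $0<\eta\le1$, the explicit solution satisfies $c\le|\zeta|\le(d-1)^{-1/2}$ and $\Im\zeta\asymp(E_d-|\lambda|+\eta)^{1/2}$. By \eqref{eq:rec}, $|m|\asymp1$ and $y=|m|^2(\eta+d\Im\zeta)\asymp\Im\zeta$. This gives \eqref{eq:H} on the closed band.

The limit $K^\lambda$ also exists at $\pm E_d$. Indeed, on the regular tree each entry of $K^x$ is a polynomial in $x$. The kernel $K^z$ is the average of $K^x$ against the probability measure $(\eta/y)|x-z|^{-2}\rho(\rd x)$, whose second moment about $\lambda$ is at most $\eta/y\to0$. In all cases, $AK^\lambda=\lambda K^\lambda$ and $\bE_oK^\lambda_{oo}=1$.

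Finally, we used the following known formula (compare \cite{BBGSS}):
\begin{equation}\label{eq:bethe}
\int\log|x-z|\,\rho(\rd x)=-\bE_o\Bigl[\log|G_{oo}|+\frac12\sum_{i\sim o}\log|1-\zeta_{oi}\zeta_{io}|\Bigr].
\end{equation}
To check it, replace $\log|\cdot|$ by holomorphic logarithms and differentiate in $z$. The left side has derivative $-m(z)$. By \eqref{eq:rec} and mass transport, the right side has derivative
\[
\bE_o\Bigl[-G_{oo}\Bigl(1+\sum_{i\sim o}\zeta_{oi}'\Bigr)+G_{oo}\sum_{i\sim o}\zeta'_{oi}\Bigr]=-m(z).
\]
Both sides of \eqref{eq:bethe} equal $\log|z|+o(1)$ as $z\to\ri\infty$, so they agree.

\end{document}
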